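# Stability fringes of dark-dark solitons in two density-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the couplings at which overlapped dark solitons in two density-coupled Bose-Einstein condensates are spectrally stable on a long ring. Their relative motion is known from numerical work to produce alternating stable and unstable fringes. We prove an asymptotic law for these fringes that is uniform over the whole range $0<g_{12}<g$. Stable fringes survive only in two layers, with widths of order $1/L$ at $g_{12}=0$ and $1/\sqrt L$ at $g_{12}=g$, where $L$ is the circumference in healing lengths. We obtain their widths and their number with sharp constants. A periodic ring with two dark-dark solitons has about $0.668\sqrt L$ stable fringes, of total width $1.91/\sqrt L$ in $g_{12}/g$, and at weak coupling the largest stable ring has $L\simeq4.90\,g/g_{12}$. The law is controlled by the imaginary part of the relative frequency, which is absent from adiabatic theory. In a harmonic trap we prove that every fixed coupling in this range is unstable at large chemical potential.

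## I. Introduction

A dark soliton in a Bose-Einstein condensate has negative inertial mass, so its oscillations are excitations of negative energy [1,2]. Such an anomalous mode can grow by emitting sound. Pelinovsky and Kevrekidis showed that this destabilizes a dark soliton in a weak localized well [3]. In a finite system the sound spectrum is discrete, and instabilities of this kind break up into windows, as is familiar from nonlinear lattices [4,5].

Binary condensates support dark-dark solitons, with a density notch in each component [6,7]. Morera, Muñoz Mateo, Polls and Juliá-Díaz [8] showed that for $0<g_{12}\ll g$ the two notches attract and oscillate at the frequency $w_r=(\mu/\hbar)\sqrt{8g_{12}/15g}$. They found numerically that resonances with spin waves create alternating stability and instability fringes in rings and traps. They also observed that the fringes multiply as the ring grows, and expected instability on the infinite line. More recently, Liu, Du and Zhao [9] computed such windows at small chemical potential and located the demixing threshold beyond $g_{12}=g$. Related bound states of magnetic solitons were studied in Ref. [10]. To our knowledge, the widths and the number of the fringes, and the size at which they disappear, have not been determined.

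Here we obtain these quantities, with proofs, for long rings. Our tools are Pontryagin's theorem [11], whose use in stability problems is described in Ref. [12], and the Evans function [13]. We also need to exclude embedded eigenvalues on the line. This is known for scalar ground states [14], and we give a direct argument for the present excited state. Section II sets up the Bogoliubov problem, Sec. III derives the fringe law and treats the trap, and Sec. IV concludes. The calculations on the infinite line are in the Appendix.

## II. Theoretical model

In units $\hbar=m=\mu=1$, the condensates obey

$$
i\partial_t\psi_j=\left(-\tfrac12\partial_x^2+\tfrac12\Omega^2x^2+g|\psi_j|^2+g_{12}|\psi_{3-j}|^2\right)\psi_j,\qquad j=1,2. \tag{1}
$$

We assume $g>0$ and write

$$
\epsilon=\frac{g_{12}}{g}\in(0,1),\qquad s=\frac{1-\epsilon}{1+\epsilon}.
$$

Overlapped solitons have $\psi_1=\psi_2=e^{-it}\phi/\sqrt{g+g_{12}}$, where $\phi$ is real and odd and $\phi''=(\Omega^2x^2+2\phi^2-2)\phi$.

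The spin excitations $\phi\pm(ue^{-i\omega t}+\bar ve^{i\bar\omega t})$, with $u=F+H$, $v=F-H$ and $E=2\omega$, satisfy

$$
\mathcal L_+F=EH,\qquad \mathcal L_-H=EF, \tag{2}
$$

$$
\mathcal L_-=-\partial_x^2+\Omega^2x^2+2\phi^2-2,\qquad \mathcal L_+=\mathcal L_-+4s\phi^2 .
$$

The density excitations decouple and satisfy Eq. (2) with $s=1$. A state is called *stable* if all its frequencies are real.

We will use two identities. The first is the flux balance

$$
\partial_x\,\mathrm{Im}(\bar uu'+\bar vv')=\mathrm{Im}E\,\left(|v|^2-|u|^2\right). \tag{3}
$$

For the second, let $q_+=\langle F,\mathcal L_+F\rangle$ and $q_-=\langle H,\mathcal L_-H\rangle$. Any mode has $q_+/E=q_-/\bar E$, so

$$
q_++q_-=0\qquad\text{if }\mathrm{Im}E\ne0. \tag{4}
$$

We work on a half domain $x>0$ where $\phi$ is positive. Since $\mathcal L_-\phi=0$, we have $\mathcal L_+>\mathcal L_-\ge0$ on functions that vanish at the origin. By Eq. (4), odd spin modes therefore have real frequencies.

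### A. Infinite line

Let $\Omega=0$, $T=\tanh x$ and $S=\mathrm{sech}^2x$, so that $\phi=T$. For $\mathbf y=(F,H)$, Eq. (2) becomes

$$
\mathbf y''=[Q-(1-\phi^2)G]\,\mathbf y,\qquad
Q=\begin{pmatrix}4s&-E\\-E&0\end{pmatrix},\quad
G=\begin{pmatrix}2+4s&0\\0&2\end{pmatrix}. \tag{5}
$$

Put $E=kp$ with $p=\sqrt{k^2+4s}$. The eigenvectors of $Q$ are $\mathbf e=(k,p)$ and $\mathbf e_\perp=(p,-k)$, with eigenvalues $-k^2$ and $p^2$.

Because $1-\phi^2$ decays exponentially, there are solutions $\mathbf j\simeq\mathbf e\,e^{ikx}$ and $\mathbf d\simeq\mathbf e_\perp e^{-px}$ as $x\to+\infty$. They are analytic in $(k,s)$ near real points with $p>0$, and $\mathbf j$ is fixed up to adding a multiple of $\mathbf d$. The Evans function of the even modes is

$$
D(k)=\det[\mathbf j'(0),\mathbf d'(0)],\qquad D(-\bar k)=\overline{D(k)}. \tag{6}
$$

The Appendix proves three properties of $D$.

**(a)** It has no real zero for $0<s<1$. For $s=1$ its only real zero is $k=0$.

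**(b)** For small $\tau=\sqrt\epsilon$, we have $D=(k-k_r-i\gamma)(k+k_r-i\gamma)D_0$, with

$$
k_r=\sqrt{8/15}\,\tau+O(\tau^3),\qquad \gamma=\tfrac2{15}\tau^2+O(\tau^4). \tag{7}
$$

**(c)** For small $\tau=1-\epsilon$, we have $D=(k-k_r-i\gamma)D_0$, with

$$
k_r=1-\tfrac23\tau+O(\tau^2),\qquad \gamma=\frac{\sigma^2}{36}\tau^2+O(\tau^3),\qquad \sigma=\frac{\pi}{\cosh(\pi/2)}. \tag{8}
$$

Here $k_r$ and $\gamma$ are real and analytic in $\tau$. The factor $D_0$ is analytic and, for small $\tau$, has no zero near $0\le k\le2$ in case (b), or near $\frac12\le k\le2$ in case (c). In case (c), $D_0(1)=2+2i$ at $\tau=0$.

Thus the relative frequency of Ref. [8] is complex:

$$
\omega=\sqrt{\tfrac{8}{15}\epsilon}+\tfrac{2i}{15}\,\epsilon+O(\epsilon^{3/2}). \tag{9}
$$

The mechanism is that of Ref. [3], with spin waves in place of sound.

This instability persists for all $0<\epsilon<1$. For $\mathrm{Im}E>0$, the solutions that decay at $+\infty$ form a plane, and by Eq. (4) no nonzero one vanishes at the origin. They satisfy $\mathbf y'(0)=Z(E)\mathbf y(0)$ with an analytic matrix $Z$, and the unstable modes are the zeros of $\det Z$. Equation (3) gives $\|u\|=\|v\|$ for such a mode. Pairing the equations for $u$ and $v$ with $u$ and $v$ then gives $|\mathrm{Re}E|\le4$ and $|\mathrm{Im}E|\le2$. By (a), the zeros cannot reach the real axis as $s$ varies in $(0,1)$. Their number is therefore constant, and it is positive by (b).

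### B. Ring

Consider $M$ equally spaced dark-dark solitons on a ring of length $L=2M\ell$. We treat $M=2$, the simplest periodic state with nodes, and $M=1$, which requires antiperiodic boundary conditions. The profile is the Jacobi sn function that rises from zero at $x=0$ to its maximum at $x=\ell$. For large $\ell$,

$$
\phi=\tanh x+O(e^{-2\ell})\qquad\text{on }[0,\ell]. \tag{10}
$$

The density modes are those of a scalar elliptic wave of the defocusing cubic equation, for which all bounded modes have real frequencies [15].

The even spin modes split into two sectors on $[0,\ell]$, with a Dirichlet or a Neumann condition at $x=\ell$. Both occur for $M=2$, and only the Dirichlet sector occurs for $M=1$.

In either sector, each of $\mathcal L_\pm$ has exactly one negative eigenvalue and no kernel. Indeed, $\phi'$ is a zero mode of $\mathcal L_+$ at $s=1$, so it is a negative direction for both operators when $s<1$. Their second eigenvalues are positive by Sturm interlacing with the odd problem.

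We call a mode *anomalous* if $E>0$ and $\int_0^\ell FH\,dx\le0$. Then *a sector is stable if and only if it contains an anomalous mode.*

To prove this, note that $(\mathcal L_-\mathcal L_+)^{-1}$ is bounded and self-adjoint for the form $\langle\cdot,\mathcal L_+\cdot\rangle$, which has one negative square. Pontryagin's theorem [11] says that such an operator has an eigenvector on which the form is nonpositive. In a stable sector this eigenvector is an anomalous mode.

Conversely, suppose that an anomalous mode and an unstable mode coexist. They have different values of $E^2$, so they are orthogonal in both forms. The first has $q_+=q_-\le0$, and by Eq. (4) the second has $q_+\le0$ or $q_-\le0$. One of $\mathcal L_\pm$ is then nonpositive on a two-dimensional space, which is impossible.

Anomalous modes lie in a bounded range of frequencies. Let $\chi$ be the normalized ground state of $\mathcal L_-$, with eigenvalue $-\lambda$. By Eq. (10), $\lambda\to1$ as $\ell\to\infty$. The inequality $q_+\le0$ gives $4s\|\phi F\|^2\le\lambda\langle\chi,F\rangle^2$, while Eq. (2) gives

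$$
(\lambda^2-E^2)\langle\chi,F\rangle=4s\lambda\langle\chi,\phi^2F\rangle .
$$

Hence $|E^2-\lambda^2|\le2\lambda^{3/2}\sqrt s$. For large $\ell$ it suffices to consider $0<k\le2$, and only $\frac12\le k\le2$ when $s$ is small. We restrict $k$ to this range from now on.

## III. Stability fringes

### A. Untrapped case

#### 1. Quantization condition

Let $\mathbf j_\ell$ and $\mathbf d_\ell$ solve Eq. (5) with the ring profile, and have the same value and slope at $x=\ell$ as

$$
\mathbf e\,e^{ikx}\qquad\text{and}\qquad\mathbf e_\perp\left(e^{-px}\mp e^{p(x-2\ell)}\right).
$$

The upper sign is for the Dirichlet sector. Define $D_\ell$ from them as in Eq. (6). For some $c>0$,

$$
D_\ell=D+O(e^{-c\ell}), \tag{11}
$$

uniformly in a complex neighbourhood of our range of $(k,s)$.

To see this, set $Y=e^{(p-ik)x}(\mathbf j,\mathbf j')\wedge(\mathbf d,\mathbf d')$, one component of which equals $D$ at $x=0$. It solves $Y'=[A+(1-\phi^2)B]Y$ with constant matrices $A$ and $B$. The eigenvalues of $A$ are $0$, $-2ik$, $p-ik$ (twice), $2p$ and $2p-2ik$. Fix a small $c>0$. For $k$ close to the real axis, $\|e^{-Ax}\|\le Ce^{cx}$ when $x\ge0$.

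Now compare the Volterra equations for $Y$, integrated from $\infty$ on the line and from $\ell$ on the ring. Their kernels are integrable in the norm $\sup e^{-cx}|Y|$. Their free terms differ by $O(e^{-2\mathrm{Re}\,p\,(\ell-x)})$, their potentials differ by $O(e^{-2\ell})$, and the potential beyond $\ell$ is $O(e^{-2x})$. Gronwall's inequality gives Eq. (11).

Assume for now that $\epsilon\ge\ell^{-3}$. By Cauchy's estimates, (a)–(c) carry over to $D_\ell$, with exponentially small relative changes in $k_r$, $\gamma$ and their first derivatives. In case (c) this holds down to $\tau=0$, because $\gamma$ retains its double zero there (see the Appendix). In particular $D_\ell\neq0$ for real $k$, and we can define

$$
\Theta(k)=k\ell-\arg D_\ell(k).
$$

Adding a suitable multiple of $\mathbf d_\ell$ to $\mathrm{Im}(e^{-i\arg D_\ell}\mathbf j_\ell)$ gives a real solution $\mathbf y$ with $\mathbf y'(0)=0$. Up to a factor, it is the only such solution whose $\mathbf e_\perp$ component obeys the boundary condition at $\ell$. Its $\mathbf e$ component there has value $\sin\Theta$ and slope $k\cos\Theta$. The real modes are therefore given exactly by

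$$
\Theta\in\pi\mathbb Z\ \ \text{(Dirichlet)},\qquad \Theta\in\tfrac\pi2+\pi\mathbb Z\ \ \text{(Neumann)}. \tag{12}
$$

With a dot for $\partial_k$, Eq. (5) gives $(\dot{\mathbf y}\cdot\mathbf y'-\mathbf y\cdot\dot{\mathbf y}')'=2\dot EFH$. Integrating at a root of Eq. (12), we obtain

$$
2\dot E\int_0^\ell FH\,dx=k|\mathbf e|^2\,\dot\Theta .
$$

Since $\dot E>0$, *a sector is stable if and only if $\Theta$ attains one of its levels (12) on the set $J=\{k:\dot\Theta\le0\}$.*

If $\epsilon$ stays away from $0$ and $1$, property (a) gives $\dot\Theta=\ell+O(1)$. Then $J$ is empty for large $\ell$, and the state is unstable.

#### 2. Resonance with the spin waves

Cases (b) and (c) can be treated together. With $\eta=(k-k_r)/\gamma$,

$$
\Theta=k\ell-\arctan\eta+\tfrac\pi2+R .
$$

Here $R=-\arg D_0$ in case (c), and $R=\arctan[\gamma/(k+k_r)]-\arg D_0$ in case (b). In both cases the derivatives of $R$ in $(k,\tau)$ of order $n=1,2,3$ are $O(\tau^{1-n})$. The set $J$ is given by

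$$
\gamma\,(\ell+\partial_kR)\,(1+\eta^2)\le1. \tag{13}
$$

This forces $\tau=O(\ell^{-1/2})$ and $\eta=O(\tau^{-1}\ell^{-1/2})$. In that region, the left side of Eq. (13) has second $\eta$ derivative $\gamma[2\ell+O(1)]$ and logarithmic $\tau$ derivative $[2+o(1)]/\tau$. It is thus convex in $\eta$ and increasing in $\tau$. It follows that $J$ is an interval up to some $\tau_*$, at which $\gamma\ell=1+o(1)$, and is empty beyond it.

The phase maps $J$ onto an interval $[\Theta_-,\Theta_+]$. Its length is less than $\pi$, because $k\ell+R$ increases with $k$. Since $\partial_\eta\Theta=0$ at the ends of $J$,

$$
\frac{d\Theta_\pm}{d\tau}=(\ell+\partial_kR)\left(\frac{dk_r}{d\tau}+\eta\frac{d\gamma}{d\tau}\right)+\partial_\tau R=\ell\,\frac{dk_r}{d\tau}\,[1+o(1)]. \tag{14}
$$

Both $\Theta_\pm$ are therefore strictly monotone in $\tau$. Each level in Eq. (12) yields at most one interval of stable couplings, and different levels of a sector yield disjoint intervals.

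We now introduce the leading approximations to $\gamma\ell$ and to $k_r\ell+R(k_r)$ modulo $\pi$:

$$
\begin{aligned}
b^2&=\tfrac2{15}\,\epsilon\,\ell, & \theta&=\ell\sqrt{8\epsilon/15} && (\epsilon\le\tfrac12),\\
b^2&=\tfrac{\sigma^2}{36}(1-\epsilon)^2\ell, & \theta&=k_r\ell-\pi/4 && (\epsilon>\tfrac12).
\end{aligned} \tag{15}
$$

In the second line $k_r$ is the analytic function in Eq. (8), which is needed only for small $1-\epsilon$. In the first we have used that $D_0(0)$ is real.

On $J$, and modulo $\pi$, we have $\Theta=\theta+\frac\pi2+b^2\eta-\arctan\eta+o(1)$. The ends of $J$ satisfy $b^2(1+\eta^2)=1+o(1)$. Hence, uniformly,

$$
\Theta_-=\theta+W(b)+o(1),\qquad \Theta_+=\theta+\pi-W(b)+o(1), \tag{16}
$$

where

$$
W(b)=\arcsin b+b\sqrt{1-b^2},
$$

and we set $W=\pi/2$ for $b\ge1$.

It remains to treat $\epsilon<\ell^{-3}$. At $\epsilon=\ell^{-3}$ the phase starts from $\Theta(0)\in\pi\mathbb Z$, rises by $o(1)$, and then falls by $\pi-o(1)$ across $J$. The lowest positive mode of each sector therefore has $\int FH<0$. Consider the Hermitian operator

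$$
\mathcal H(E)=\begin{pmatrix}\mathcal L_+&-E\\-E&\mathcal L_-\end{pmatrix}.
$$

It has two negative eigenvalues at $E=0$, and its eigenvalues move with slope $-2\int FH$ for normalized eigenvectors. Its second eigenvalue is thus positive just above that lowest mode. Since $\mathcal H$ increases with $s$, this eigenvalue also passes from negative to positive for every smaller $\epsilon>0$. The crossing is an anomalous mode, so the whole interval $0<\epsilon\le\ell^{-3}$ is stable.

#### 3. The fringe law

Combining Eqs. (12) and (16) gives our main result.

> **Theorem.** Let $M=1$ or $2$, and fix $\delta>0$. For all sufficiently large $\ell$ and every $0<\epsilon<1$, with $b$ and $\theta$ given by Eq. (15), the overlapped solitons are
>
> - unstable if $b>1+\delta$, or if $\mathrm{dist}\left(\theta,\frac\pi M\mathbb Z\right)<W(b)-\delta$;
> - stable if $\mathrm{dist}\left(\theta,\frac\pi M\mathbb Z\right)>W(b)+\delta$.

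At weak coupling the unstable windows are centered at $\epsilon_n\simeq15\pi^2n^2/(2L^2)$. This is the resonance condition $w_r=2\pi n/L$, in agreement with the mechanism of Ref. [8]. The stable fraction of each period is $1-2MW(b)/\pi$. The stable fringes close at $b=b_M$, where $W(b_M)=\pi/(2M)$, that is,

$$
b_1=1,\qquad b_2\approx0.404 .
$$

We can now count the fringes. For $M=1$, each level swept while $\tau<\tau_*$ gives one stable fringe. For $M=2$, a fringe is the intersection of the intervals of two neighbouring levels, one from each sector. By Eq. (16), this intersection is nonempty for $b<b_2-\delta$ and empty for $b>b_2+\delta$. In both cases there is one fringe for each advance of $\theta$ by $\pi/M$.

As $b$ runs from $0$ to $b_M$, the phase $\theta$ sweeps $2b_M\sqrt\ell$ in the weak-coupling layer and $4b_M\sqrt\ell/\sigma$ in the other, to leading order. The number of stable fringes is therefore

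$$
N\simeq\frac{2M}{\pi}\left(1+\frac2\sigma\right)b_M\sqrt\ell . \tag{17}
$$

In Eqs. (17)–(19), $\simeq$ means that the ratio of the two sides tends to one.

The total width $\Delta$ of the stable set of $\epsilon$ comes from the layer at $\epsilon=1$, since the other layer has width $O(1/\ell)$. Using $1-\epsilon=6b/(\sigma\sqrt\ell)$ and $W'=2\sqrt{1-b^2}$, we get

$$
\Delta\simeq\frac{6}{\sigma\sqrt\ell}\int_0^{b_M}\left(1-\frac{2MW}{\pi}\right)db=\frac{8M}{\pi\sigma\sqrt\ell}\left[1-(1-b_M^2)^{3/2}\right]. \tag{18}
$$

Finally, let $L_*(\epsilon)$ be the supremum of the lengths of stable rings. The theorem shows that it is finite for every $0<\epsilon<1$. When $\epsilon$ is fixed near either end, $\theta$ advances by a full period under a negligible relative change of $\ell$. Stable rings thus occur up to $b=b_M+o(1)$, and

$$
L_*\simeq\frac{15Mb_M^2}{\epsilon}\quad(\epsilon\to0),\qquad L_*\simeq\frac{72Mb_M^2}{\sigma^2(1-\epsilon)^2}\quad(\epsilon\to1). \tag{19}
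$$

The values of these closed forms are as follows.

| | $N$ | $\Delta$ | $L_*$ as $\epsilon\to0$ | $L_*$ as $\epsilon\to1$ |
|---|---|---|---|---|
| $M=1$ | $1.17\sqrt L$ | $2.88/\sqrt L$ | $15/\epsilon$ | $45.9/(1-\epsilon)^2$ |
| $M=2$ | $0.668\sqrt L$ | $1.91/\sqrt L$ | $4.90/\epsilon$ | $15.0/(1-\epsilon)^2$ |

### B. Trapped case

Let $\Omega>0$, and let $\phi$ be the odd decaying profile that is positive for $x>0$. The maximum principle gives $\phi\le1$. As $\Omega\to0$, any local limit of $\phi$ is a bounded untrapped solution that is nonnegative for $x>0$ and vanishes at the origin. It cannot be zero, because $\mathcal L_-\ge0$ on odd functions while $-\partial_x^2-2$ is not nonnegative. Hence $\phi\to\tanh x$ locally uniformly.

For $\mathrm{Im}E>0$, the Dirichlet problem on $x>0$ is Fredholm and, by Eq. (4), has no nonzero solution. It defines an analytic matrix $Z_\Omega(E)$ as in Sec. II A. We claim that $Z_\Omega\to Z$ locally uniformly in $(E,s)$.

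Take decaying solutions with $|\mathbf y(0)|+|\mathbf y'(0)|=1$, along a sequence with $\Omega\to0$ and convergent $(E,s)$. A subsequence converges locally to a nonzero solution on the line. Repeating the derivation of Eq. (4) on $x>1$ produces only bounded boundary terms, so

$$
\int_1^\infty\phi^2\left(|(F/\phi)'|^2+|(H/\phi)'|^2+4s|F|^2\right)dx\le C .
$$

By Fatou's lemma the limiting $F$ is square integrable. The limit therefore belongs to the decaying plane, which proves the claim.

Hurwitz's theorem now transfers the zeros of $\det Z$ to $\det Z_\Omega$. *For every $\delta>0$ and all sufficiently small $\Omega$, the trapped dark-dark soliton is unstable throughout $\delta\le\epsilon\le1-\delta$, with a frequency that approaches an unstable frequency of the line.* The stable fringes found in Ref. [8] at $\mu=10\hbar\Omega$ must therefore retreat to the two ends of the coupling range as $\mu$ grows.

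The widths of the two layers can be estimated, although we have not proved the following estimate. Replacing $k\ell$ by the WKB action of a spin wave in the Thomas-Fermi cloud gives the effective lengths $\ell=\pi/(\sqrt2\,\Omega)$ at weak coupling and $\ell=(\sqrt2+\arccos\sqrt{2/3})/\Omega$ near $\epsilon=1$. The condition $b<1$ then suggests that stable fringes occupy $\epsilon\lesssim3.4\,\hbar\Omega/\mu$ and $1-\epsilon\lesssim3.4\sqrt{\hbar\Omega/\mu}$. These layers overlap at $\mu=10\hbar\Omega$, which is consistent with the fringes extending over the whole range in Ref. [8].

## IV. Conclusions

The stability of overlapped dark solitons on a long ring is decided by two numbers. The phase $\theta$ measures the detuning of their relative motion from the spin waves. The parameter $b^2$ is the growth rate on the infinite line times the time a spin wave takes to travel the distance $\ell$. They determine the fringes through the single function $W(b)$. The number of stable fringes grows as $\sqrt L$ while their total width falls as $1/\sqrt L$, and each fixed coupling is stable only up to a finite length.

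These results concern the spectral stability of solitons at rest with equal chemical potentials. Nonlinear stability inside the fringes, and a proof of the layer widths in the trap, are left for future work.

## Appendix: Zeros of the Evans function on the line

**Property (a).** Suppose that $D=0$ at a real $k\ne0$. Some nonzero combination of $\mathbf j$ and $\mathbf d$ is then even. Its flux vanishes at the origin and is constant by Eq. (3), so it cannot contain $\mathbf j$. At $k=0$ we may take $\mathbf j=(0,pT)$, while $\mathbf d$ has only a first component. In both cases $D=0$ implies that $\mathbf d$ is even.

In the variable $\zeta=\mathrm{sech}^2x$, the only finite singular points of Eq. (5) are $0$ and $1$. The Frobenius series of $\mathbf d$ is $\zeta^{p/2}\sum_{n\ge0}\mathbf c_n\zeta^n$, with $\mathbf c_0\propto\mathbf e_\perp$ and

$$
(p_{n+1}^2-Q)\,\mathbf c_{n+1}=[p_n(p_n+1)-G]\,\mathbf c_n,\qquad p_n=p+2n .
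$$

An even solution is analytic in $1-\zeta=\tanh^2x$ at $\zeta=1$, so the series has radius of convergence greater than one.

For $n\ge1$ both matrices in the recurrence are invertible, since $p_n(p_n+1)>6\ge2+4s$. Moreover $\mathbf c_{n+1}=[1+O(1/n)]\mathbf c_n$. If $\mathbf c_1\ne0$, then $|\mathbf c_n|$ is bounded below by a negative power of $n$, which is a contradiction. Thus $\mathbf c_1=0$, that is, $[p(p+1)-G]\mathbf e_\perp=0$. For $k\ne0$ this requires $2+4s=2$, which is excluded. For $k=0$ we have $p=2\sqrt s$, and it requires $s=1$.

**Property (b).** Put $\nu=1-s=2\epsilon+O(\epsilon^2)$. At $k=\nu=0$ we have $\mathbf j=(0,2T)$ and $\mathbf d\propto(S,0)$. Near this point there is an analytic combination $(F,H)$ of $\mathbf j$ and $\mathbf d$ with $F(0)=1$ and $H'(0)=0$, and $D$ equals $F'(0)$ times a nonvanishing factor.

Since $H=0$ at $k=0$, write $H=Eh$. Then

$$
(-\partial_x^2+4-6S)F=E^2h+4\nu T^2F,\qquad \mathcal L_-h=F,
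$$

with $h'(0)=0$ and $h'-ikh\to0$ at infinity. The Taylor coefficients of $F$ and $h$ in $(k,\nu)$ grow more slowly than $e^{x}$, and so do the remainders. The first equation therefore gives $F=S+O(|k|^2+|\nu|)$. Using $\mathcal L_-1=-2S$ and $\mathcal L_-(xT-1)=0$, the second gives

$$
h=-\tfrac12-\tfrac{ik}2(xT-1)+O(|k|^2+|\nu|).
$$

Multiply the first equation by its zero mode $S$ and integrate over $x>0$. With $\int_0^\infty S(xT-1)\,dx=-\frac12$ and $\int_0^\infty S^2T^2dx=\frac2{15}$, we find

$$
F'(0)=-2\left[k^2\left(1-\tfrac{ik}2\right)-\tfrac{4}{15}\nu\right]+O(|k|^4+|\nu|^2).
$$

The Weierstrass preparation theorem and the symmetry in Eq. (6) give a factor $k^2-2i\gamma k-k_r^2-\gamma^2$, with $\gamma$ and $k_r^2$ real and analytic in $\nu$. Comparing coefficients yields $k_r^2=4\nu/15+O(\nu^2)$ and $\gamma=\nu/15+O(\nu^2)$, which is Eq. (7). The remaining factor has no real zero by (a).

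**Property (c).** At $s=0$ the solutions are

$$
\mathbf j=\mathbf e\,e^{ikx}\,\frac{k+iT}{k+i},\qquad \mathbf d=\mathbf e_\perp e^{-kx}\,\frac{k+T}{k+1},
$$

so $D=2k^2(1+ik)(k-1)$. The simple zero at $k=1$ continues analytically in $s$. Its mode has $v=\mathrm{sech}\,x+O(s)$ and $u=su_1+O(s^2)$, and the coefficient of $\mathbf j$ in it is $O(s)$. The equations are

$$
(\mathcal L_--E)u=(\mathcal L_-+E)v=-2sT^2(u+v).
$$

Projecting the equation for $v$ on $\mathrm{sech}\,x$ gives $E=1-\frac23s+O(s^2)$. Hence $k_r=1-\frac43s+O(s^2)$.

The correction $u_1$ is even, solves $(\mathcal L_--1)u_1=-2T^2\,\mathrm{sech}\,x$, and behaves as $\alpha e^{ix}$ at $+\infty$. Green's formula with the even homogeneous solution $\cos x-T\sin x$ gives

$$
(1+i)\alpha=2\int_0^\infty(\cos x-T\sin x)\,T^2\,\mathrm{sech}\,x\,dx=-\tfrac23\sigma .
$$

Here we integrated by parts and used that $\mathrm{sech}\,x\cos x$ and $\mathrm{sech}^3x\cos x$ both have integral $\sigma$ over the line.

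Integrate Eq. (3) from $0$ to $x=\ln^2s$, where $v=O(s^2)$. This gives $\mathrm{Im}E=[\,|\alpha|^2+o(1)]s^2$, with $|\alpha|^2=2\sigma^2/9$. Since $dE/dk=2+O(s)$ and the zero is analytic in $s$, we obtain $\gamma=\sigma^2s^2/9+O(s^3)$. With $s=\tau/2+O(\tau^2)$, this is Eq. (8).

On a ring of fixed length, the mode at the corresponding zero of $D_\ell$ again has $u=O(s)$, and its $v$ component satisfies the boundary condition at $\ell$ up to $O(s^2)$. Integrating Eq. (3) over $[0,\ell]$ gives $\gamma=O(s^2)$. This is the double zero used in Sec. III A 1.

## References

[1] D. J. Frantzeskakis, J. Phys. A **43**, 213001 (2010).

[2] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).

[3] D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008); arXiv:cond-mat/0610881.

[4] J. L. Marín and S. Aubry, Physica D **119**, 163 (1998).

[5] M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).

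[6] P. Öhberg and L. Santos, Phys. Rev. Lett. **86**, 2918 (2001).

[7] M. A. Hoefer, J. J. Chang, C. Hamner, and P. Engels, Phys. Rev. A **84**, 041605(R) (2011).

[8] I. Morera, A. Muñoz Mateo, A. Polls, and B. Juliá-Díaz, *Dark-dark-soliton dynamics in two density-coupled Bose-Einstein condensates*, arXiv:1801.00309.

[9] Z. Liu, S. Du, and M. Zhao, *Polarization instability of unpolarized excited states in trapped two-component Bose-Einstein condensates*, arXiv:2611.01488.

[10] R. M. V. Röhrs, C. Qu, and R. N. Bisset, *Magnetic soliton molecules in binary condensates*, arXiv:2508.21778.

[11] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944).

[12] M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[13] J. Alexander, R. Gardner, and C. Jones, J. Reine Angew. Math. **410**, 167 (1990).

[14] C. Collot, P. Germain, and E. Pacherie, *Absence of embedded spectrum for nonlinear Schrödinger equations linearized around one dimensional ground states*, arXiv:2503.02957.

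[15] N. Bottman, B. Deconinck, and M. Nivala, J. Phys. A **44**, 285201 (2011).
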